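\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{firstmain}{Theorem \ref{thm:mc}}
\newtheorem*{secondmain}{Theorem \ref{thm:smc}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leW}{\le_{\mathrm{W}}}
\newcommand{\nleW}{\not\le_{\mathrm{W}}}
\newcommand{\ltW}{<_{\mathrm{W}}}
\newcommand{\eqW}{\equiv_{\mathrm{W}}}
\newcommand{\leM}{\le_{\mathrm{M}}}
\newcommand{\nleM}{\not\le_{\mathrm{M}}}
\newcommand{\nleT}{\not\le_{\mathrm{T}}}

\title[Minimal covers: a short proof]{A short proof of the characterization of minimal covers in the Weihrauch degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lempp, Miller, Pauly, Soskova, and Valenti determined all minimal covers and all strong minimal covers in the Weihrauch degrees. We give a short, self-contained proof of both characterizations. The three lemmas behind the original proof are replaced by the direct definition of a single problem with countable domain, each of whose instances forbids at most one answer.
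\end{abstract}

\maketitle

\section{Introduction}

Let $\mathbf{b}<\mathbf{a}$ be elements of a partial order. We call $\mathbf{a}$ a \emph{minimal cover} of $\mathbf{b}$ when nothing lies strictly between them, and a \emph{strong minimal cover} of $\mathbf{b}$ when every element strictly below $\mathbf{a}$ is at most $\mathbf{b}$.

For the Weihrauch degrees, both notions were completely described by Lempp, Miller, Pauly, Soskova, and Valenti~\cite{LMPSV}. Their description shows that the lattice is dense above the degree of the identity, and that this degree is first-order definable. The difficult part is to produce a degree inside every interval that is not of one exceptional form. The purpose of this note is to show that such a degree can be written down directly.

\subsection{Background}

A \emph{problem} is a partial multi-valued function $f:\subseteq\Baire\rightrightarrows\Baire$. The elements of $\dom(f)$ are its \emph{instances}, and the elements of the non-empty set $f(p)$ are the \emph{solutions} of the instance $p$. A pair $(\Phi,\Psi)$ of partial computable functionals \emph{reduces} $f$ to $h$ if, for all $p\in\dom(f)$,
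\[
\Phi(p)\in\dom(h)\qquad\text{and}\qquad \Psi(p,q)\in f(p)\ \text{ for all } q\in h(\Phi(p)).
\]
When such a pair exists, $f$ is \emph{Weihrauch reducible} to $h$, in symbols $f\leW h$. See~\cite{BGP} for a survey.

For $k\in\N$ and $p\in\Baire$, let $(k,p)$ be the sequence obtained by prefixing $k$ to $p$. The least upper bound of two problems $f_0,f_1$ is given by $(f_0\sqcup f_1)(i,p):=f_i(p)$, for $i<2$ and $p\in\dom(f_i)$. The nowhere defined problem $\emptyset$ has the least degree.

For $A,B\subseteq\Baire$, \emph{Medvedev reducibility} $A\leM B$ means that some computable functional maps every element of $B$ to an element of $A$. Let $\id$ be the identity on $\Baire$ and $\id_A$ its restriction to $A$. A reduction of $\id_A$ can always return its input as the answer, so it only has to produce an instance of the target problem. Thus
\begin{equation}\label{eq:id}
\id_A\leW h\iff\dom(h)\leM A.
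\end{equation}
In particular, $\id_{\{p\}}\leW h$ iff $p$ computes an instance of $h$.

Fix a standard enumeration $(\Gamma_e)_{e\in\N}$ of the partial computable functionals, and put
\[
\{p\}^+:=\{(e,x) : \Gamma_e(x)=p\text{ and }x\nleT p\}.
\]
The elements of $\{p\}^+$ compute $p$ uniformly, while $p$ computes none of them. By~\eqref{eq:id},
\begin{equation}\label{eq:succ}
\id_{\{p\}^+}\ltW\id_{\{p\}}.
\end{equation}
The sets $\{p\}^+$ appear in Dyment's description of the empty intervals of the Medvedev lattice~\cite{Dyment}; see also~\cite[Thm.~2.5]{Terwijn}. We do not use her theorem, which amounts to the case $f\leW\id$ of Theorem~\ref{thm:mc} below.

\subsection{The main theorems}

We prove the two main theorems of~\cite{LMPSV} in full.

\begin{theorem}[\cite{LMPSV}]\label{thm:mc}
For all problems $f$ and $h$, these conditions are equivalent:
\begin{enumerate}
\item The Weihrauch degree of $f$ is a minimal cover of that of $h$.
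\item Some $p\in\Baire$ satisfies $f\eqW h\sqcup\id_{\{p\}}$, $\dom(h)\nleM\{p\}$, and $\dom(h)\leM\{p\}^+$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{LMPSV}]\label{thm:smc}
For all problems $f$ and $h$, these conditions are equivalent:
\begin{enumerate}
\item The Weihrauch degree of $f$ is a strong minimal cover of that of $h$.
\item Some $p\in\Baire$ satisfies $f\eqW\id_{\{p\}}$ and $h\eqW\id_{\{p\}^+}$.
\end{enumerate}
\end{theorem}

The definability of the degree of $\id$ follows just as in the original paper.

\begin{corollary}[\cite{LMPSV}]
The degree of $\id$ is the largest strong minimal cover. Moreover, the cone above a problem $g$ is dense iff $\id\leW g$.
\end{corollary}

\begin{proof}
Let $p:=0^\N$, so that $\id\eqW\id_{\{p\}}$. The first claim is then immediate from Theorem~\ref{thm:smc}. Every problem above $\id$ has a computable instance, so by Theorem~\ref{thm:mc} it has no minimal cover. If $\id\nleW g$, then $h:=g\sqcup\id_{\{p\}^+}$ has no computable instance, and Theorem~\ref{thm:mc} shows that $h\sqcup\id_{\{p\}}$ is a minimal cover of $h$.
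\end{proof}

The only earlier proof of Theorem~\ref{thm:mc} that we know is the one in~\cite[Section~2]{LMPSV}, which rests on three lemmas. The first labels instances of $f$ in a finite extension construction with two alternating kinds of requirements. The construction is shown to break down, and this reduces the theorem to problems with a single instance. The second is a counting argument about the meets of a problem with characteristic functions of subsets of $\N$. The third combines this count with join-irreducibility to handle problems with a single instance.

Lemma~\ref{lem:main} replaces all three. It gives an intermediate degree outright, and its two diagonalizations do not interact: we fix all the labels first, and then choose one counterexample for each label, independently of the others. No meets, counting argument, or separate treatment of single instances are needed.

Several ingredients have precedents. Labeling counterexamples is the idea of the first lemma of~\cite{LMPSV}, and Sorbi and Terwijn~\cite{ST} used it earlier in the Medvedev lattice (see \cite[Lemma~2.1]{Terwijn}). Spacing the labels so that a reduction can use only finitely many of them is the device by which Higuchi and Pauly~\cite[Prop.~3.15]{HP} ruled out non-trivial countable suprema. Solution sets that omit at most one point are familiar from Brattka's discontinuity problem~\cite{Brattka}. Here they supply computable solutions, as the meets do in~\cite{LMPSV}. Our contribution is the combination of these ideas in Lemma~\ref{lem:main}. The remaining steps are easy, and follow the corresponding steps in~\cite{LMPSV} and in~\cite[Thm.~2.5]{Terwijn}.

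\section{Proof of the main theorems}

The first lemma carries the whole difficulty. Each pair of functionals makes a mistake when it tries to reduce $f$ to $h$, and we define a problem $g$ that only asks us to avoid these mistakes. Any finite part of $g$ reduces to $h$, and the labels ensure that a reduction of $f$ to $h\sqcup g$ could use only a finite part.

\begin{lemma}\label{lem:main}
Suppose that $f\nleW h$ and that every instance of $f$ computes an instance of $h$. Then there is $g\leW f$ such that $g\nleW h$ and $f\nleW h\sqcup g$.
\end{lemma}

\begin{proof}
List all pairs of partial computable functionals as $(\Phi_e,\Psi_e)_{e\in\N}$, and let
\[
Q_e:=\{k\in\N : \Phi_e(p)=(1,(k,y))\text{ for some }p\in\dom(f)\text{ and }y\in\Baire\}.
\]
Choose labels $k_0<k_1<\cdots$ so that, whenever $Q_e$ is infinite, it has an element strictly between $k_e$ and $k_{e+1}$. Then no infinite $Q_e$ consists entirely of labels.

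For each $e$, the functionals $p\mapsto\Phi_e(k_e,p)$ and $(p,q)\mapsto\Psi_e((k_e,p),q)$ are computable, so they do not reduce $f$ to $h$. Choose $p_e\in\dom(f)$ on which they fail, and put $x_e:=(k_e,p_e)$. We define $g$ on $\{x_e:e\in\N\}$ according to the kind of failure.
\begin{itemize}
\item If $\Phi_e(x_e)$ is undefined or outside $\dom(h)$, or if $\Psi_e(x_e,q)$ is undefined for some $q\in h(\Phi_e(x_e))$, let $g(x_e):=\Baire$.
\item Otherwise, some $q\in h(\Phi_e(x_e))$ yields a wrong answer $z_e:=\Psi_e(x_e,q)\notin f(p_e)$. Fix one, and let $g(x_e):=\Baire\setminus\{z_e\}$.
\end{itemize}
In both cases $f(p_e)\subseteq g(x_e)$, so deleting the label gives $g\leW f$. In both cases $(\Phi_e,\Psi_e)$ fails on $x_e$ as a reduction of $g$ to $h$, so $g\nleW h$.

Finally, suppose that $(\Phi_e,\Psi_e)$ reduces $f$ to $h\sqcup g$. Then $Q_e$ consists of labels, so it is finite. Hence the same pair reduces $f$ to $h\sqcup g'$, where $g'$ is the restriction of $g$ to the finitely many $x_n$ with $k_n\in Q_e$. For each such $n$, fix an index of a functional that computes an instance of $h$ from $p_n$, and fix whichever of $0^\N,1^\N$ comes first among those in $g(x_n)$. On input $x_n$, we can use the label to look up both in a finite table, query $h$ on that instance, and output that constant sequence. Thus $g'\leW h$, and so $f\leW h\sqcup g'\leW h$, a contradiction.
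\end{proof}

The second lemma is used for the easy directions and for strong minimal covers.

\begin{lemma}\label{lem:succ}
If $g\leW h\sqcup\id_{\{p\}}$, then $\id_{\{p\}}\leW g$ or $g\leW h\sqcup\id_{\{p\}^+}$.
\end{lemma}

\begin{proof}
Let $(\Phi,\Psi)$ be the given reduction, and let $\Gamma_e(x)$ be $\Phi(x)$ with its first entry deleted. Assume that $\id_{\{p\}}\nleW g$, so that $p$ computes no instance of $g$. Given $x\in\dom(g)$, read the first entry of $\Phi(x)$. If it is $0$, follow the given reduction. If it is $1$, then $\Gamma_e(x)=p$ and $x\nleT p$, so $(e,x)\in\{p\}^+$. In this case, query $(1,(e,x))$ and output $\Psi(x,\Gamma_e(x))$. This reduces $g$ to $h\sqcup\id_{\{p\}^+}$.
\end{proof}

We now restate and prove the two theorems.

\begin{firstmain}
For all problems $f$ and $h$, these conditions are equivalent:
\begin{enumerate}
\item The Weihrauch degree of $f$ is a minimal cover of that of $h$.
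\item Some $p\in\Baire$ satisfies $f\eqW h\sqcup\id_{\{p\}}$, $\dom(h)\nleM\{p\}$, and $\dom(h)\leM\{p\}^+$.
\end{enumerate}
\end{firstmain}

\begin{proof}
By~\eqref{eq:id}, the last two conditions in (2) say that $\id_{\{p\}}\nleW h$ and $\id_{\{p\}^+}\leW h$.

$(1)\Rightarrow(2)$: Some $p\in\dom(f)$ computes no instance of $h$, since otherwise Lemma~\ref{lem:main} would give $h\ltW h\sqcup g\ltW f$. By~\eqref{eq:id}, $\id_{\{p\}}\leW f$ and $\id_{\{p\}}\nleW h$. So $h\ltW h\sqcup\id_{\{p\}}\leW f$, and minimality gives $f\eqW h\sqcup\id_{\{p\}}$. Next, by~\eqref{eq:succ},
\[
h\leW h\sqcup\id_{\{p\}^+}\leW f.
\]
The second reduction is strict, because the instance $p$ of $f$ computes neither an instance of $h$ nor an element of $\{p\}^+$. By minimality again, $\id_{\{p\}^+}\leW h$.

$(2)\Rightarrow(1)$: We have $h\ltW f$ because $\id_{\{p\}}\nleW h$. Let $h\leW g\leW f$. By Lemma~\ref{lem:succ}, either $\id_{\{p\}}\leW g$, in which case $f\leW g$, or else $g\leW h\sqcup\id_{\{p\}^+}\leW h$.
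\end{proof}

\begin{secondmain}
For all problems $f$ and $h$, these conditions are equivalent:
\begin{enumerate}
\item The Weihrauch degree of $f$ is a strong minimal cover of that of $h$.
\item Some $p\in\Baire$ satisfies $f\eqW\id_{\{p\}}$ and $h\eqW\id_{\{p\}^+}$.
\end{enumerate}
\end{secondmain}

\begin{proof}
Applying Lemma~\ref{lem:succ} with $\emptyset$ in place of $h$ shows that
\begin{equation}\label{eq:below}
g\ltW\id_{\{p\}}\quad\text{implies}\quad g\leW\id_{\{p\}^+}.
\end{equation}
Together with~\eqref{eq:succ}, this proves $(2)\Rightarrow(1)$.

Conversely, assume (1). Then $f$ is a minimal cover of $h$, so we can take $p$ as in Theorem~\ref{thm:mc}. The problem $\id_{\{p\}}$ is reducible to $f$ but not to $h$. Since the cover is strong, $f\eqW\id_{\{p\}}$. Now~\eqref{eq:below} gives $h\leW\id_{\{p\}^+}$, and $\id_{\{p\}^+}\leW h$ holds by the choice of $p$.
\end{proof}

\end{document}
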